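\documentclass[reqno,oneside]{amsart}
\usepackage[hidelinks]{hyperref}
\usepackage{geometry,amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eee}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\Normal}{\mathcal N}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{How many spins of an Ising ferromagnet are independent?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when increasing propagation of chaos holds for the ferromagnetic Ising model without external field, on every graph, at every temperature and for every set $S$ of sites. Let $\rho(S)^2$ be the sum of the squared pair correlations within $S$. We show that the total variation distance between the spins in $S$ and independent spins is of order $\min(\rho(S),1)$, with universal constants. We then identify the distance at the threshold. If a single fourth cumulant vanishes, it is asymptotically the distance between Gaussian vectors with the same covariances. For critical models whose correlations have a scaling limit, it is the distance between white noise and its perturbation by the magnetization field. Finally, we prove a Feldman--H\'ajek dichotomy for the free state on an arbitrary infinite graph: the marginal on $S$ is equivalent to the product measure if $\rho(S)<\infty$, and singular otherwise.
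\end{abstract}

\maketitle

\section{Introduction}

An Ising ferromagnet on a finite set $V$ is specified by couplings $J_{ij}=J_{ji}\geq 0$ with $J_{ii}=0$, into which we absorb the inverse temperature. Its Gibbs measure is
\begin{equation}\label{eq:gibbs}
\mu(\sigma):=\frac1Z\exp\Big(\sum_{i<j}J_{ij}\sigma_i\sigma_j\Big),\qquad \sigma\in\{-1,+1\}^V.
\end{equation}
We write $\av{\cdot}$ for the expectation under $\mu$ and $c_{ij}:=\av{\sigma_i\sigma_j}$. The choice $|V|=N$, $J_{ij}=\beta/N$ gives the Curie-Weiss model. Block spin models, dilute models, lattice models and long-range models are also of this form. We refer to \cite{FV} for background.

For $S\subseteq V$ let $\mu_S$ be the law of $\sigma_S:=(\sigma_i)_{i\in S}$. The product of its one-dimensional marginals is the uniform distribution $\pi_S$ on $\{-1,+1\}^S$. Given a sequence of models and of sets $S$ of growing size $k$, one speaks of increasing propagation of chaos if the total variation distance $d_{TV}(\mu_S,\pi_S)$ tends to zero.

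Ben Arous and Zeitouni \cite{BAZ} proved this property for $k=o(N)$ in non-degenerate mean-field models. Jalowy, Kabluchko, L\"owe and Marynych \cite{JKLM} asked when it is lost. For the Curie-Weiss model with $\beta<1$ and $k/N\to\alpha$ they found
\begin{equation}\label{eq:JKLM}
d_{TV}(\mu_S,\pi_S)\longrightarrow d_{TV}\Big(\Normal\Big(0,1+\frac{\alpha\beta}{1-\beta}\Big),\Normal(0,1)\Big).
\end{equation}
At $\beta=1$ the threshold is $\sqrt N$ \cite{GLS}, and the rates below both thresholds are computed in \cite{JLT}. Related results exist for mean-field models on finite sets \cite{JKL}, with continuous spins \cite{Lacker} or with a random field \cite{KL}, and for the Hopfield model \cite{Lowe}. These works rely on exchangeability or on an explicit mixture representation. Without such structure, Arnese and Lacker \cite{AL} treat typical marginals of log-concave measures, and of general measures satisfying a variance inequality. For Ising models with bounded covariance matrix their result reaches sizes of order $\log N/\log\log N$.

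\subsection{Propagation of chaos and the main results}

We answer the question of \cite{JKLM} for all measures \eqref{eq:gibbs} and all sets $S$. Put
$$
C=C_S:=(c_{ij})_{i,j\in S},\qquad \rho=\rho(S):=\Big(\sum_{i,j\in S,\ i<j}c_{ij}^2\Big)^{1/2}.
$$
In asymptotic statements $V$, $J$ and $S$ depend arbitrarily on an index $N\to\infty$, which we usually suppress. Relative entropy is denoted by $H(\cdot\,|\,\cdot)$.

\begin{theorem}\label{thm:criterion}
There is a universal constant $c_0>0$ such that, for every ferromagnet and every $S\subseteq V$,
\begin{equation}\label{eq:criterion}
c_0\min(\rho(S),1)\leq d_{TV}(\mu_S,\pi_S)\leq\rho(S).
\end{equation}
Thus chaos propagates if and only if $\rho\to0$, and in this case $H(\mu_S|\pi_S)=\rho^2/2+O(\rho^3)$. Moreover, the sequence $\mu_S$ is contiguous with respect to $\pi_S$ if and only if $\rho$ is bounded.
\end{theorem}

\begin{corollary}\label{cor:transitive}
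Assume that $|V|=N$ and that the couplings are invariant under a transitive group of permutations. Let $\mathfrak B:=\sum_{j\neq o}c_{oj}^2$, with $o\in V$, be the bubble diagram. If $S$ is a uniformly chosen set of $k$ sites, then
$$
\E\,d_{TV}(\mu_S,\pi_S)\to0\quad\Longleftrightarrow\quad k(k-1)\mathfrak B/N\to0.
$$
\end{corollary}

Chaos therefore stops at $k\asymp\sqrt{N/\mathfrak B}$. In the Curie-Weiss model $\mathfrak B\asymp1/N$ for $\beta<1$ and $\mathfrak B\asymp1$ for $\beta=1$, which gives the two known thresholds. On the critical two-dimensional torus $c_{ij}\asymp|i-j|^{-1/4}$, and the threshold is $N^{1/8}$.

We turn to the value of the distance. Define
\begin{equation}\label{eq:kappa}
u_i:=\Big(\sum_{j\in S\setminus\{i\}}c_{ij}^2\Big)^{1/2},\qquad X:=\sum_{i\in S}u_i\sigma_i,\qquad \kappa:=3-\frac{\av{X^4}}{\av{X^2}^2},
\end{equation}
with $\kappa:=0$ if $\rho=0$. Up to a constant factor, $\kappa$ is the Binder cumulant of $X$. This one number controls the Gaussian approximation of the entire marginal.

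\begin{theorem}\label{thm:gauss}
If $\kappa\to0$, then
\begin{equation}\label{eq:gauss}
d_{TV}(\mu_S,\pi_S)-d_{TV}\big(\Normal(0,C),\Normal(0,I)\big)\longrightarrow0.
\end{equation}
If in addition $\rho$ is bounded, then the following local limit theorem holds, with an error term that tends to zero in probability under both $\pi_S$ and $\mu_S$:
\begin{equation}\label{eq:llt}
2^{|S|}\mu_S(\sigma)=\frac{1+o(1)}{\sqrt{\det C}}\exp\Big(\frac12\,\sigma^{\top}(I-C^{-1})\sigma\Big).
\end{equation}
\end{theorem}

Formula \eqref{eq:llt} shows that the residual dependence is a pair interaction with couplings $I-C^{-1}$. By Proposition~\ref{prop:meanfield} below, \eqref{eq:gauss} holds for all sets $S$ whenever the operator norm satisfies $\|J\|\leq\beta<1$ and $\max_i\sum_jJ_{ij}^2\to0$. In the Curie-Weiss model one eigenvalue of $C$ tends to $1+\alpha\beta/(1-\beta)$ and the others are $1-O(1/N)$, so we recover \eqref{eq:JKLM}.

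At a critical point $\kappa$ need not vanish, and the answer involves all correlations. Suppose that $\Lambda=[0,1]^d$ is partitioned into cells $\Delta_i$, $i\in S$, of volume $1/k$, where $k=|S|$, and that their maximal diameter tends to zero. Put
$$
\psi_{N,r}(x_1,\ldots,x_r):=k^{r/2}\av{\sigma_{i_1}\cdots\sigma_{i_r}}
$$
if $x_a\in\Delta_{i_a}$ with distinct $i_1,\ldots,i_r$, and $\psi_{N,r}:=0$ otherwise. For $h\in L^2(\Lambda)$ let $\Xi_N(h):=\sqrt k\sum_{i\in S}\sigma_i\int_{\Delta_i}h$. Let $W$ be a Gaussian white noise on $\Lambda$.

\begin{theorem}\label{thm:critical}
Assume that $\psi_{N,r}\to\psi_r$ in measure for every $r$, and in $L^2$ for $r=2$. Then, under $\mu$, the finite-dimensional distributions of $\Xi_N$ converge to those of a field $\Xi$ with
\begin{equation}\label{eq:charfun}
\E\,\eee^{\ii\Xi(h)}=\eee^{-\|h\|^2/2}\sum_{r\geq0}\frac{\ii^r}{r!}\int_{\Lambda^r}\psi_r\,h^{\otimes r},
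\end{equation}
and $d_{TV}(\mu_S,\pi_S)\to d_{TV}(\mathcal L(\Xi),\mathcal L(W))$, where $\mathcal L$ denotes the law.
\end{theorem}

If the $\psi_r$ are the moment densities of a random field, then $\Xi$ is the independent sum of that field and $W$. For the critical Curie-Weiss model with $k\sim\alpha\sqrt N$, the field is the constant $\sqrt\alpha\,Y$, where $Y$ has density proportional to $\eee^{-y^4/12}$; compare \cite{GLS}. For the critical planar model in a box of side $3L$ with free boundary, let $S$ be a regular grid of $k\sim\alpha L^{1/4}$ sites in the central box of side $L$. The correlations converge by \cite{CHI}, and the bound $c_{ij}=O(|i-j|^{-1/4})$ gives convergence in $L^2$. Hence
$$
d_{TV}(\mu_S,\pi_S)\longrightarrow d_{TV}\big(\mathcal L(W+\sqrt\alpha\,\Phi),\mathcal L(W)\big),
$$
where $\Phi$ is the magnetization field of \cite{CGN}.

Our last result concerns infinite systems. Let $V$ be countable, with $\sum_jJ_{ij}<\infty$ for every $i$. The free state $\mu$ is the weak limit of the measures \eqref{eq:gibbs} along finite sets increasing to $V$.

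\begin{theorem}\label{thm:dichotomy}
Let $\mu$ be the free state and $S\subseteq V$. If $\rho(S)<\infty$, then $\mu_S$ and $\pi_S$ are mutually absolutely continuous. If $\rho(S)=\infty$, then they are mutually singular.
\end{theorem}

This is an analogue of the Feldman--H\'ajek theorem for Gaussian measures. The free state need not be tail trivial, so no zero-one law is available for the spins. Moment bounds do not suffice either. For example, mix the i.i.d.\ laws with means $-\varepsilon,0,\varepsilon$ using the weights $\frac14,\frac12,\frac14$. The result satisfies the Gaussian inequality and has $\rho=\infty$, but it is not singular.

\begin{remark}\label{rem:field}
The criterion of Theorem~\ref{thm:criterion} fails in an external field, even a nonnegative one. Take $\lceil q^{-3/2}\rceil$ independent stars, each with $t=\lceil100\log(1/q)\rceil$ leaves and $\tanh J=1/2$. Put a field on each centre so that it is negative with probability $q\to0$, and let $S$ consist of all leaves. The sum of the squared covariances is $O(t^2q^{1/2})\to0$. Under the Gibbs measure, some star has a negative leaf sum with probability tending to one. Under the product of the marginals, this event has probability at most $\lceil q^{-3/2}\rceil\eee^{-t/32}\to0$.
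\end{remark}

\begin{remark}
For a general sequence with $\rho\to\infty$ we prove that contiguity fails. We obtain the stronger conclusion $d_{TV}\to1$ when $\kappa\to0$, and for increasing sets in a fixed infinite system, but we do not know whether it always holds. We do not treat the low-temperature approximation by mixtures considered in \cite{JKLM}.
\end{remark}

\begin{remark}
The main external input is the correlation inequality of Ding, Song and Sun \cite{DSS}. On trees, bounds of the type \eqref{eq:condmean} below go back to \cite{EKPS}. For small $\rho$ we use the Walsh expansion as in \cite{JLT}. When this expansion converges uniformly in $L^2$, limit theorems for it are given in \cite{CSZ}, including for the critical planar model. In general it does not: in \eqref{eq:JKLM} the likelihood ratio is unbounded in $L^2$ once $\alpha\beta\geq1-\beta$. We deal with this by resumming the expansion through analytic continuation of the noise operator. A different passage from low-degree information to total variation appears in \cite{HKK}.
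\end{remark}

Section~\ref{sec:tools} collects the correlation inequalities and derives two dimension-free estimates for the likelihood ratio. Sections~\ref{sec:criterion}, \ref{sec:profile} and~\ref{sec:dichotomy} contain the proofs of the theorems. The resummation and two further auxiliary statements are in Section~\ref{sec:aux}.

\section{Correlation inequalities and the likelihood ratio}\label{sec:tools}

We use the Griffiths and FKG inequalities freely. For a tuple $x=(x_1,\ldots,x_{2n})$ of sites, let $G(x)$ be the sum over all pairings of $\{1,\ldots,2n\}$ of the products $\prod_{\{a,b\}}c_{x_ax_b}$. Put
$$
U(i,j,l,m):=\av{\sigma_i\sigma_j\sigma_l\sigma_m}-G(i,j,l,m).
$$

\begin{proposition}[Newman \cite{Newman}, Aizenman \cite{Aiz}]
In every ferromagnet \eqref{eq:gibbs},
\begin{gather}
0\leq-U(i,j,l,m)\leq2\min\Big(c_{ij}c_{lm},\ \sum_{x\in V}c_{ix}c_{jx}c_{lx}c_{mx}\Big),\label{eq:U}\\
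0\leq G(x)-\av{\sigma_{x_1}\cdots\sigma_{x_{2n}}}\leq\frac32\sum_{D\subseteq\{1,\ldots,2n\},\ |D|=4}|U(x_D)|\,G(x_{D^c}).\label{eq:wick}
\end{gather}
\end{proposition}

The lower bounds are the Lebowitz inequality and the Gaussian inequality. The upper bounds in \eqref{eq:U} come from the random current formula for $U$, and the one in \eqref{eq:wick} is \cite[Proposition~12.1]{Aiz}. Sites may be repeated, since a site can be duplicated by attaching a new one with a coupling that tends to infinity.

\begin{proposition}[Ding, Song and Sun {\cite[Theorem~1.1]{DSS}}]\label{prop:DSS}
Let $T\subseteq V$, $\tau\in\{-1,+1\}^T$, and let $i\neq j$ lie outside $T$. Then
$$
0\leq\av{\sigma_j\mid\sigma_T=\tau,\sigma_i=1}-\av{\sigma_j\mid\sigma_T=\tau,\sigma_i=-1}\leq2c_{ij}.
$$
\end{proposition}

From now on we write $\pi=\pi_S$ and $A:=C-I$. The matrix $A$ has nonnegative entries and zero diagonal, and $\tr A^2=\sum_iu_i^2=2\rho^2$. With $\sigma^B:=\prod_{i\in B}\sigma_i$, the likelihood ratio is
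$$
f:=\frac{{\rm d}\mu_S}{{\rm d}\pi}=\sum_{r\geq0}f_r,\qquad f_r(\sigma):=\sum_{B\subseteq S,\ |B|=r}\av{\sigma^B}\,\sigma^B.
$$
The odd terms vanish. For even $|B|$ we have $0\leq\av{\sigma^B}\leq G(B)$. The Cauchy--Schwarz inequality over the $(2n-1)!!$ pairings gives
\begin{equation}\label{eq:levels}
\sum_{|B|=2n}G(B)^2\leq(2n-1)!!\,\frac{\rho^{2n}}{n!}\leq(2\rho^2)^n,\qquad
\sum_{|B|=2n,\ B\ni i}G(B)^2\leq(2n-1)!!\,u_i^2\rho^{2n-2}.
\end{equation}
The noise operator is defined by $T_\eta f:=\sum_r\eta^rf_r$.

\begin{lemma}\label{lem:regular}
We have $H(\mu_S|\pi)\leq\rho^2$. If $R\geq\max(\rho,1)$, $p:=1+1/(64R^2)$ and $\eta\in(0,1)$, then
$$
\|f\|_{L^p(\pi)}\leq2,\qquad \|f-T_\eta f\|_{L^1(\pi)}\leq3\rho\sqrt{1-\eta}.
$$
\end{lemma}

\begin{proof}
Order $S$ as $\{1,\ldots,k\}$ and put $m_j:=\av{\sigma_j\mid\sigma_1,\ldots,\sigma_{j-1}}$, so that $f=\prod_j(1+\sigma_jm_j)$. Revealing the spins one at a time gives
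$$
m_j=\sum_{i<j}b_{ij}(\sigma_i-m_i),
$$
where $b_{ij}$ depends only on $\sigma_1,\ldots,\sigma_{i-1}$. By Proposition~\ref{prop:DSS}, $0\leq b_{ij}\leq c_{ij}$. The summands are martingale differences, so
\begin{equation}\label{eq:condmean}
\av{m_j^2}\leq\sum_{i<j}c_{ij}^2.
\end{equation}
Hence $H(\mu_S|\pi)=\av{\log f}\leq\sum_j\av{\sigma_jm_j}=\sum_j\av{m_j^2}\leq\rho^2$.

The vector $m=(m_j)$ is the endpoint of a martingale in $\R^k$ whose $i$th increment has length at most $2(\sum_{j>i}c_{ij}^2)^{1/2}$. Azuma's inequality in Hilbert space \cite[Theorem~3.5]{Pinelis} gives $\mu(|m|\geq t)\leq2\eee^{-t^2/(8R^2)}$. It follows that $\av{\exp(|m|^2/(16R^2))}\leq3$.

Put $\delta:=p-1$ and $M:=\sum_j(\sigma_j-m_j)m_j$. Then $f\leq\exp(M+|m|^2)$, and Hoeffding's lemma shows that $\av{\exp(2\delta M-2\delta^2|m|^2)}\leq1$. By the Cauchy--Schwarz inequality,
$$
\E_\pi f^p=\av{f^\delta}\leq\av{\exp((2\delta+2\delta^2)|m|^2)}^{1/2}\leq\sqrt3.
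$$

For the last claim let $\bar m_i:=\av{\sigma_i\mid\sigma_{S\setminus\{i\}}}$. Placing $i$ last in \eqref{eq:condmean} gives $\av{\bar m_i^2}\leq u_i^2$. We can write $f=\bar f_i\,(1+\sigma_i\bar m_i)$, where $\bar f_i$ is the density of $\mu_{S\setminus\{i\}}$. If $\partial_i$ denotes half the difference in the $i$th coordinate, then
$$
(\partial_i\sqrt f)^2=\tfrac12\bar f_i\Big(1-\sqrt{1-\bar m_i^2}\Big)\leq\tfrac12\bar f_i\,\bar m_i^2.
$$
The Walsh coefficients $a_B$ of $\sqrt f$ therefore satisfy $\sum_B|B|a_B^2=\sum_i\E_\pi(\partial_i\sqrt f)^2\leq\rho^2$. For a pair $(\sigma,\tau)$ of uniform vectors with coordinatewise correlation $\eta$, we get
$$
\E\big(\sqrt{f(\sigma)}-\sqrt{f(\tau)}\big)^2=2\sum_B(1-\eta^{|B|})a_B^2\leq2(1-\eta)\rho^2.
$$
Since $\E_\pi f=1$, the Cauchy--Schwarz inequality yields $\|f-T_\eta f\|_1\leq\E|f(\sigma)-f(\tau)|\leq2\rho\sqrt{2(1-\eta)}$.
\end{proof}

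\section{Proof of Theorem~\ref{thm:criterion}}\label{sec:criterion}

The upper bound in \eqref{eq:criterion} follows from Lemma~\ref{lem:regular} and Pinsker's inequality. For the lower bound consider
$$
Q:=f_2=\sum_{i<j}c_{ij}\sigma_i\sigma_j.
$$
Under $\pi$ it has mean $0$ and variance $\rho^2$. Under $\mu$ its mean is $\rho^2$, and $U\leq0$ implies
\begin{equation}\label{eq:varQ}
\operatorname{Var}_\mu Q\leq\tfrac12\tr(ACAC)\leq\rho^2\|C\|^2,\qquad\text{where }\|C\|\leq1+\sqrt2\rho.
\end{equation}
The Cauchy--Schwarz inequality gives $\rho^4\leq2d_{TV}(\mu_S,\pi)\,(\av{Q^2}+\E_\pi Q^2)$. Hence $d_{TV}(\mu_S,\pi)\geq\rho^2/(10\rho^2+6)$, which settles the case $\rho\geq1/72$.

Let $\rho\leq1/72$. By \eqref{eq:levels}, $\|f-1-Q\|_2^2\leq8\rho^4$. Hypercontractivity \cite[Chapter~9]{OD} gives $\|Q\|_4\leq3\rho$, so that $\|Q\|_1\geq\|Q\|_2^3/\|Q\|_4^2\geq\rho/9$. Thus
$$
d_{TV}(\mu_S,\pi)=\tfrac12\|f-1\|_1\geq\rho/18-2\rho^2\geq\rho/36,
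$$
and \eqref{eq:criterion} is proved. In the same range, $\|f-1\|_4\leq\sum_{n\geq1}3^n(2\rho^2)^{n/2}=O(\rho)$. The expansion of the entropy now follows from $|x\log x-(x-1)-\frac12(x-1)^2|\leq|x-1|^3$ for $x\geq0$.

If $\rho$ is bounded, the $L^p$ bound in Lemma~\ref{lem:regular} gives contiguity. If $\rho\to\infty$ along a subsequence, then $\pi(Q\geq\rho^2/2)\leq4/\rho^2\to0$. On the other hand, $\mu(Q\geq\rho^2/2)\geq\rho^4/(4\av{Q^2})\geq1/12-o(1)$, so contiguity fails. \qed

\medskip
We record a further consequence of \eqref{eq:varQ} and Chebyshev's inequality:
\begin{equation}\label{eq:cheb}
1-d_{TV}(\mu_S,\pi)\leq\frac{4(1+\|C\|^2)}{\rho^2}.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:transitive}]
Put $z:=\E\rho(S)^2=k(k-1)\mathfrak B/(2(N-1))$. By \eqref{eq:criterion}, $\E\,d_{TV}\leq\sqrt z$. Conversely, expand $\E\rho(S)^4$ as a sum over two pairs of sites. Equal pairs contribute at most $z$, and disjoint pairs at most $z^2$. Pairs sharing one site contribute at most
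$$
\frac{k(k-1)(k-2)}{N(N-1)(N-2)}\,N\mathfrak B^2\leq2z^2.
$$
By the Paley--Zygmund inequality, $\rho(S)^2\geq z/2$ with probability at least $z/(4+12z)$. If $z$ is bounded away from zero along a subsequence, then so is $\E\,d_{TV}$, by \eqref{eq:criterion}.
\end{proof}

\section{Proofs of Theorems~\ref{thm:gauss} and~\ref{thm:critical}}\label{sec:profile}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
Passing to subsequences, we may assume that $\rho\leq R$ for some $R\geq1$, or that $\rho\to\infty$. Steps 1--3 treat the first case. We show that the Walsh coefficients of $f$ obey Wick's rule in $\ell^2$, expand the Gaussian likelihood ratio, and compare the two. Step 4 treats the second case. Throughout we use
\begin{equation}\label{eq:kappaU}
\kappa\av{X^2}^2=\sum_{i,j,l,m\in S}u_iu_ju_lu_m\,|U(i,j,l,m)|.
\end{equation}

\vspace{2mm}\noindent
{\sc Step 1.} Since $\av{X^2}\leq2\rho^2\|C\|$ is bounded, the sum in \eqref{eq:kappaU} tends to zero. As $U(i,i,i,i)=-2$, this gives
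\begin{equation}\label{eq:smallu}
\sum_iu_i^4\to0.
\end{equation}
We claim that $\sum_DU(D)^2\to0$, where $D$ runs over the four-element subsets of $S$.

Fix $M>0$ and call a pair $\{i,j\}$ \emph{bad} if $c_{ij}>Mu_iu_j$. Let $A'$ be obtained from $A$ by keeping only the bad entries. For $u_i>0$,
$$
\sum_jA'_{ij}u_j\leq\sum_{j\neq i}\frac{c_{ij}^2}{Mu_i}=\frac{u_i}M,
$$
and the rows with $u_i=0$ vanish. Schur's test gives $\|A'\|\leq1/M$.

If some pairing of $D$ contains no bad pair, then \eqref{eq:U} gives $U(D)^2\leq2M^2|U(D)|\prod_{i\in D}u_i$. Otherwise, choose bad pairs from two different pairings. They share exactly one site, so we may write them as $\{i,j\}$ and $\{i,l\}$, with $D=\{i,j,l,m\}$. Applying \eqref{eq:U} to both pairings gives $U(D)^2\leq4A'_{ji}A'_{il}A_{lm}A_{mj}$. Altogether,
$$
\sum_DU(D)^2\leq2M^2\kappa\av{X^2}^2+4\tr(A'^2A^2)\leq o(1)+8R^2/M^2.
$$
Letting $M\to\infty$ proves the claim. By \eqref{eq:wick}, \eqref{eq:levels} and the Cauchy--Schwarz inequality, for every fixed $n\geq2$,
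\begin{equation}\label{eq:l2wick}
\sum_{|B|=2n}\big(G(B)-\av{\sigma^B}\big)^2\leq\frac94\binom{2n}4(2R^2)^{n-2}\sum_DU(D)^2\longrightarrow0.
\end{equation}

\vspace{2mm}\noindent
{\sc Step 2.} We first bound $C$ from below. Suppose that $Cw=sw$ with $|w|=1$ and $s\leq1/2$. Then $|w_i|\leq2|(Aw)_i|\leq2u_i$. The event $\mathcal E:=\{|w\cdot\sigma|\leq2\sqrt s\}$ satisfies $\mu(\mathcal E)\geq3/4$, while $\pi(\mathcal E)=O(\sqrt s+\max_iu_i)$ by the Berry--Esseen theorem. Lemma~\ref{lem:regular} gives $\mu(\mathcal E)\leq2\pi(\mathcal E)^{1-1/p}$. In view of \eqref{eq:smallu}, there is $s_0=s_0(R)\in(0,1)$ such that $C\geq s_0I$ for large $N$.

Let $\gamma:=\Normal(0,I)$, and let $g$ be the density of $\Normal(0,C)$ with respect to $\gamma$. With $a$ running over the eigenvalues of $A$, and $p$ as in Lemma~\ref{lem:regular},
$$
\E_\gamma g^p=\prod_a(1+a)^{(1-p)/2}\big(1-(p-1)a\big)^{-1/2}.
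$$
Here $1+a\geq s_0$ and $(p-1)|a|\leq1/2$, so each factor is $\exp(O(a^2))$. Thus $\|g\|_{L^p(\gamma)}$ is bounded. The Gaussian noise operator $T_\eta$ maps $g$ to the density of $\Normal(0,I+\eta^2A)$. Pinsker's inequality and the formula for Gaussian relative entropy give $\|g-T_\eta g\|_{L^1(\gamma)}=O(1-\eta)$. The constants depend only on $R$.

The Hermite coefficients of $g$ are determined by
$$
\int g(x)\,\eee^{t\cdot x-|t|^2/2}\,\gamma({\rm d}x)=\eee^{t^\top At/2}.
$$
Hence the odd components of $g$ vanish, and the multilinear part of its component $g_{2n}$ is $\sum_{|B|=2n}G(B)x^B$. The squared $L^2$ norm of the remainder is
$$
\frac1{(2n)!}\sum_{(i_1,\ldots,i_{2n})}\Big(\sum_{\text{pairings}}\ \prod_{\{a,b\}}A_{i_ai_b}\Big)^2,
$$
where the sum is over tuples with a repeated site. Since $A$ has zero diagonal, two equal sites must lie in different pairs. The expression thus vanishes for $n=1$, and is $O_n(R^{2n-4}\sum_iu_i^4)=o(1)$ for $n\geq2$.

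\vspace{2mm}\noindent
{\sc Step 3.} Fix $\varepsilon>0$. Choose $\eta$ close to $1$ and apply Proposition~\ref{prop:resum} to both $f$ and $g$. By Lemma~\ref{lem:regular}, Step 2 and \eqref{eq:l2wick}, there are $d$ and $w_0,\ldots,w_d$, independent of $N$, such that the multilinear polynomial
$$
P(x):=\sum_{|B|\leq d,\ |B|\text{ even}}w_{|B|}\,G(B)\,x^B
$$
satisfies
\begin{equation}\label{eq:commonP}
\|f-P\|_{L^1(\pi)}\leq\varepsilon+o(1),\qquad\|g-P\|_{L^1(\gamma)}\leq\varepsilon+o(1).
\end{equation}

Put $K:=I-C^{-1}=AC^{-1}=A-AC^{-1}A$. The $i$th row of $K$ has length at most $u_i/s_0$, and $|K_{ii}|\leq u_i^2/s_0$. Define
$$
\ell(x):=\tfrac12(\tr K-\log\det C)+\sum_{i<j}K_{ij}x_ix_j.
$$
Its constant term is $\frac12\sum_a(\frac a{1+a}-\log(1+a))=O(1)$, and its variance is bounded. Moreover,
$$
\log g(x)=\ell(x)+\tfrac12\sum_iK_{ii}(x_i^2-1).
$$
So $g=\eee^\ell$ on $\{-1,+1\}^S$, and $g-\eee^\ell\to0$ in $\gamma$-probability by \eqref{eq:smallu}.

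By \eqref{eq:levels} and \eqref{eq:smallu}, Proposition~\ref{prop:invariance} applies to the pair $(P,\ell)$. Together with \eqref{eq:commonP} it gives
$$
\E_\pi\min(1,|P-\eee^\ell|)=\E_\gamma\min(1,|P-\eee^\ell|)+o(1)\leq\varepsilon+o(1).
$$
Hence $\E_\pi\min(1,|f-\eee^\ell|)\leq2\varepsilon+o(1)$ for every $\varepsilon>0$. Since $\ell$ is tight, $f\eee^{-\ell}\to1$ in $\pi$-probability. By contiguity the same holds under $\mu_S$, which proves \eqref{eq:llt}. Finally,
$$
\E_\pi(1-f)_+=\E_\pi(1-\eee^\ell)_++o(1)=\E_\gamma(1-\eee^\ell)_++o(1)=\E_\gamma(1-g)_++o(1),
$$
and this is \eqref{eq:gauss}.

\vspace{2mm}\noindent
{\sc Step 4.} Let $\rho\to\infty$. We show that both distances tend to one. The bound \eqref{eq:cheb} holds for the Gaussian pair as well, with the same proof. It settles the case $\|A\|/\rho\to0$.

It remains to consider subsequences on which $a:=\|A\|\geq\delta\rho$ for some $\delta>0$. Let $v\geq0$ be a unit Perron vector of $A$. Then $u_i\geq(Av)_i=av_i$, and so
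$$
\frac{\av{X^2}}{\E_\pi X^2}\geq\frac{u^\top Au}{2\rho^2}\geq\frac{a^3}{2\rho^2}\longrightarrow\infty.
$$
Thus $X/\av{X^2}^{1/2}\to0$ in probability under $\pi$ and under $\gamma$. Under $\Normal(0,C)$ this variable is standard normal. Under $\mu$ it is asymptotically standard normal, because \eqref{eq:wick} and \eqref{eq:kappaU} give $\av{X^{2n}}/\av{X^2}^n=(2n-1)!!+O_n(\kappa)$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
We have $2\rho^2=\|\psi_{N,2}\|^2$ and $u_i^2=\int_{\Delta_i\times\Lambda}\psi_{N,2}^2$. Convergence in $L^2$ therefore shows that $\rho$ is bounded and $\max_iu_i\to0$. By the Gaussian inequality, $\psi_{N,r}$ is dominated by a sum of tensor products of $\psi_{N,2}$. Hence $\psi_{N,r}\to\psi_r$ in $L^2$ for every $r$.

Evaluate the polynomials $f_r$ and $\Xi_N(h)$ at the independent standard normal variables $\sqrt k\,W(\Delta_i)$. The first becomes $I_r(\psi_{N,r})/r!$, where $I_r$ is the multiple Wiener integral. The second becomes $W(h_N)$, where $h_N$ is obtained by averaging $h$ over the cells. These converge in $L^2$ to $I_r(\psi_r)/r!$ and $W(h)$. The influences of $f_r$ tend to zero by \eqref{eq:levels}. The coefficients $t_i:=\sqrt k\int_{\Delta_i}h$ also tend to zero uniformly, since $t_i^2\leq\int_{\Delta_i}h^2$. By Proposition~\ref{prop:invariance}, the same limits hold jointly in distribution under $\pi$.

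For $\varepsilon>0$, Lemma~\ref{lem:regular} and Proposition~\ref{prop:resum} provide finitely many weights $w_r^\varepsilon$ with $\|f-\sum_rw_r^\varepsilon f_r\|_1\leq\varepsilon$ for all $N$. Put $Y_\varepsilon:=\sum_rw_r^\varepsilon I_r(\psi_r)/r!$. Fatou's lemma gives $\E|Y_\varepsilon-Y_{\varepsilon'}|\leq\varepsilon+\varepsilon'$. So $Y_\varepsilon$ converges in $L^1$ to a function $Y_0$ of $W$, and $(f,\Xi_N)$ converges in distribution to $(Y_0,W)$ under $\pi$.

The densities $f$ are uniformly integrable by Lemma~\ref{lem:regular}. Consequently, under $\mu$ the field $\Xi_N$ converges to a field $\Xi$ whose law has density $Y_0$ with respect to $\mathcal L(W)$, and
$$
d_{TV}(\mu_S,\pi)=\E_\pi(1-f)_+\longrightarrow\E(1-Y_0)_+=d_{TV}(\mathcal L(\Xi),\mathcal L(W)).
$$
To obtain \eqref{eq:charfun}, write
$$
\av{\eee^{\ii\Xi_N(h)}}=\Big(\prod_i\cos t_i\Big)\sum_{r\geq0}\ii^r\sum_{|B|=r}\av{\sigma^B}\prod_{i\in B}\tan t_i.
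$$
The product of cosines tends to $\eee^{-\|h\|^2/2}$, and the inner sum tends to $\frac1{r!}\int\psi_rh^{\otimes r}$. For large $N$ the inner sum is at most $(2\rho^2)^{r/4}(2\|h\|)^r/\sqrt{r!}$ in modulus, by \eqref{eq:levels}. Dominated convergence finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:dichotomy}}\label{sec:dichotomy}

Identify $V$ with $\{1,2,\ldots\}$, and write $[n]:=\{1,\ldots,n\}$ and $S_n:=S\cap[n]$. Lemma~\ref{lem:regular} and \eqref{eq:cheb} extend to finite marginals of the free state by taking limits.

If $\rho(S)<\infty$, the densities of $\mu_{S_n}$ form a martingale bounded in $L^p(\pi)$ for some $p>1$. Hence $\mu_S$ has a density $f$. Since the couplings are summable, flipping one spin changes $\mu$ by a density bounded away from zero and infinity. The set $\{f>0\}$ is thus invariant under finitely many flips, up to null sets. It has $\pi$-measure one by Kolmogorov's zero-one law.

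Now let $\rho(S)=\infty$. If $\sup_n\|C_{S_n}\|<\infty$, then \eqref{eq:cheb} gives singularity. Otherwise the norms remain unbounded after any finite set is removed from $S$. By the Perron--Frobenius theorem there are unit vectors $v_n\geq0$, with finite supports $T_n\subseteq S\setminus[n]$, such that $\lambda_n:=\av{(v_n\cdot\sigma)^2}\to\infty$. Put
$$
X_n:=\lambda_n^{-1/2}\,v_n\cdot\sigma,\qquad\text{so that}\qquad\av{X_n^2}=1,\quad\E_\pi X_n^2\to0.
$$

Suppose that $\mu_S$ is not singular. Then there is a set $\mathcal E$ with $\mu_S(\mathcal E)>0$ on which $\mu_S$ is absolutely continuous with respect to $\pi$. We condition on finitely many random-cluster edges, in such a way that some pattern $s$ of finitely many spins nearly forces $\mathcal E$ and is about as likely as the all-plus pattern. The spins in $T_n$ can then hardly distinguish $s$ from $-s$. By the FKG lattice condition they can hardly distinguish all-plus from all-minus either, and this forces $X_n$ to be small. Fix $\delta:=10^{-4}$.

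\vspace{2mm}\noindent
{\sc Step 1: the conditioning.} Let $\PP$ be the limit of the free Edwards--Sokal couplings of the spins $\sigma$ and the edges $\omega$; see \cite{Grimmett}. Given $\omega$, all clusters, finite or infinite, carry independent fair signs. Indeed, the finite-volume free random-cluster configurations can be coupled to increase to $\omega$, so the partitions they induce on any finite set converge.

Choose increasing finite edge sets $F_r$ with $\PP(\mathcal D_r)\leq8^{-r}$, where $\mathcal D_r$ is the event that two sites of $[r]$ are connected in $\omega$ but not by the open edges of $F_r$. By the Borel--Cantelli lemma, almost surely $\PP(\mathcal D_r\mid\omega_{F_r})\leq4^{-r}$ for all large $r$. By martingale convergence, $\PP(\sigma_S\in\mathcal E\mid\omega_{F_r},\sigma_{[r]})\to1$ almost surely on $\{\sigma_S\in\mathcal E\}$. We can therefore fix $r$ and an event $\{\omega_{F_r}=\zeta,\ \sigma_{[r]}=s\}$ of positive probability such that, with $\PP^\zeta:=\PP(\,\cdot\mid\omega_{F_r}=\zeta)$,
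\begin{equation}\label{eq:choice}
\PP^\zeta(\mathcal D_r)\leq\delta2^{-r},\qquad\PP^\zeta(\sigma_S\in\mathcal E\mid\sigma_{[r]}=s)\geq1-\delta.
\end{equation}

Under $\PP^\zeta$, the law of the spins is a limit of finite ferromagnets in which the closed edges of $\zeta$ have coupling $0$ and the open edges have coupling $\infty$. So it satisfies the Lebowitz inequality. Its finite marginals satisfy the FKG lattice condition, which is preserved by marginalization \cite{KR} and by limits. By Griffiths' inequality, the second moment of $X_n$ under $\PP^\zeta$ is at least its value when all edges of $F_r$ are closed. The spin law in that case has density at least $\theta:=\exp(-2\sum_{e\in F_r}J_e)$ with respect to $\mu$. The Paley--Zygmund inequality now gives
\begin{equation}\label{eq:PZ}
\PP^\zeta(X_n^2\geq\theta/2)\geq1/12\qquad\text{for all }n.
\end{equation}

Let $t$ be one of the four patterns $s,-s,+,-$ on $[r]$, the last two being constant. Put $p_t:=\PP^\zeta(\sigma_{[r]}=t)$ and $\PP_t:=\PP^\zeta(\,\cdot\mid\sigma_{[r]}=t)$. Suppose that $\zeta$ divides $[r]$ into $b\leq r$ classes. Each of the four patterns is constant on these classes, so it has conditional probability $2^{-b}$ given any $\omega\notin\mathcal D_r$ extending $\zeta$. By \eqref{eq:choice},
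\begin{equation}\label{eq:weights}
(1-\delta)2^{-b}\leq p_t\leq(1+\delta)2^{-b},\qquad\PP_t(\mathcal D_r)\leq2\delta.
\end{equation}
Conditionally on $\mathcal D_r^c$, the law of $\omega$ is the same under $\PP^\zeta$ and under each $\PP_t$. The five laws of $\omega$ are therefore within total variation distance $2\delta$ of each other.

\vspace{2mm}\noindent
{\sc Step 2: the constant patterns are hard to distinguish.} Let $n\geq r$, and let $\nu_t^n$ be the law of $\sigma_{T_n}$ under $\PP_t$. By \eqref{eq:choice}, the law of $\sigma_S$ under $\PP_s$ dominates a measure $h\,{\rm d}\pi$ of mass at least $1-\delta$. Reverse martingale convergence shows that $\E_\pi(h\mid\sigma_{T_n})\to\E_\pi h$ in $L^1$. By spin-flip symmetry the same argument applies to $-s$. Hence
$$
\sum_\tau\sqrt{\nu_s^n(\tau)\nu_{-s}^n(\tau)}\geq\sum_\tau\min\big(\nu_s^n(\tau),\nu_{-s}^n(\tau)\big)\geq1-\delta-o(1).
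$$
The coordinatewise maximum and minimum of $(s,\tau)$ and $(-s,\tau)$ are $(+,\tau)$ and $(-,\tau)$. So the lattice condition on $[r]\cup T_n$ reads
$$
p_sp_{-s}\,\nu_s^n(\tau)\nu_{-s}^n(\tau)\leq p_+p_-\,\nu_+^n(\tau)\nu_-^n(\tau).
$$
With \eqref{eq:weights} we obtain $\sum_\tau\sqrt{\nu_+^n(\tau)\nu_-^n(\tau)}\geq1-3\delta-o(1)$. The inequality $d_{TV}(\nu,\nu')^2\leq1-(\sum\sqrt{\nu\nu'})^2$ then gives
\begin{equation}\label{eq:pm}
d_{TV}(\nu_+^n,\nu_-^n)\leq\sqrt{6\delta}+o(1).
\end{equation}

\vspace{2mm}\noindent
{\sc Step 3: the contradiction.} Write $X_n=H_n+R_n$, where $H_n$ is the contribution of the clusters that meet $[r]$. Let $a_n=a_n(\omega)\geq0$ be the sum of $\lambda_n^{-1/2}v_n$ over these clusters. Then $|H_n|\leq a_n$, and $H_n=\pm a_n$ under $\PP_\pm$. Given $\omega$, the variable $R_n$ is symmetric and independent of $\sigma_{[r]}$. By Step 1, the laws of $(a_n,R_n)$ under our five measures are within $2\delta$ of each other.

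Fix $\varepsilon>0$. Since $X_n\to0$ in $\pi$-probability, $\PP_s(|X_n|>\varepsilon)\leq\delta+o(1)$. If $|R_n|>\varepsilon$, then one of $H_n\pm R_n$ has modulus greater than $\varepsilon$. By symmetry, $\PP_s(|R_n|>\varepsilon)\leq2\delta+o(1)$. So the event $\{|R_n|>\varepsilon\}$ has probability at most $4\delta+o(1)$ under each of the five measures.

Under $\PP_-$ we have $X_n\leq R_n$, and thus $\PP_-(X_n>\varepsilon)\leq4\delta+o(1)$. By \eqref{eq:pm},
$$
\PP_+(X_n>\varepsilon)\leq4\delta+\sqrt{6\delta}+o(1).
$$
Under $\PP_+$ we have $a_n=X_n-R_n$, so $\PP_+(a_n>2\varepsilon)\leq8\delta+\sqrt{6\delta}+o(1)$. Returning to $\PP^\zeta$, we find
$$
\limsup_{n\to\infty}\PP^\zeta(|X_n|>3\varepsilon)\leq14\delta+\sqrt{6\delta}<\frac1{12}.
$$
For $9\varepsilon^2<\theta/2$ this contradicts \eqref{eq:PZ}. Hence $\mu_S$ and $\pi_S$ are mutually singular. \qed

\section{Auxiliary results}\label{sec:aux}

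In the first two statements the underlying space is $\{-1,+1\}^k$ with the measure $\pi$, or $\R^k$ with the measure $\gamma$. We write $\varphi_r$ for the Walsh or Hermite component of degree $r$ of a real function $\varphi$. The noise operator $T_z$ multiplies $\varphi_r$ by $z^r$.

\begin{proposition}\label{prop:resum}
Let $p\in(1,2]$, $\eta\in(0,1)$ and $\varepsilon>0$. There are an integer $d$ and real numbers $w_0,\ldots,w_d$, depending only on $p,\eta,\varepsilon$, such that on both spaces, in every dimension and for every $\varphi\in L^p$,
$$
\Big\|T_\eta\varphi-\sum_{r=0}^dw_r\varphi_r\Big\|_1\leq\varepsilon\|\varphi\|_p.
$$
\end{proposition}

\begin{proof}
By density we may assume that $\varphi$ is a polynomial. For complex $z$ with $|z|^2<p-1$, hypercontractivity \cite[Chapters~9 and~11]{OD} gives
$$
\|T_z\varphi\|_2=\|T_{|z|}\varphi\|_2\leq\|\varphi\|_p.
$$
Furthermore, $(T_{\eee^{-t}})_{t\geq0}$ is a symmetric Markov semigroup. By Stein's theorem \cite[Chapter~III, Theorem~1]{Stein}, it extends to contractions of $L^p$ for $|\arg t|<\frac\pi2(1-|\frac2p-1|)$. Thus $\|T_z\varphi\|_1\leq\|\varphi\|_p$ on an open subset of $\mathbb C$ which contains $[0,1)$ and depends only on $p$.

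Inside this set choose an open rectangle containing $[0,\eta]$. Let $\chi$ map the unit disc conformally onto it, with $\chi(0)=0$, and put $y_0:=\chi^{-1}(\eta)$. For $|y|<1$ expand
$$
T_{\chi(y)}\varphi=\sum_r\chi(y)^r\varphi_r=\sum_{n\geq0}y^nb_n.
$$
Since $\chi(0)=0$, the function $b_n$ is a linear combination of $\varphi_0,\ldots,\varphi_n$ whose coefficients depend only on $\chi$. Cauchy's estimate gives $\|b_n\|_1\leq\|\varphi\|_p$. Hence
$$
\Big\|T_\eta\varphi-\sum_{n\leq d}y_0^nb_n\Big\|_1\leq\frac{|y_0|^{d+1}}{1-|y_0|}\,\|\varphi\|_p.
$$
Choose $d$ large and take real parts.
\end{proof}

The influence of $i$ on a multilinear polynomial $\sum_Ba_Bx^B$ is $\sum_{B\ni i}a_B^2$. The next statement is the invariance principle of Mossel, O'Donnell and Oleszkiewicz \cite[Theorem~2.1]{MOO}, combined with the Cram\'er--Wold device.

\begin{proposition}\label{prop:invariance}
Let $P_N$ be a vector of a fixed number of multilinear polynomials with bounded degrees and bounded $L^2$ norms, whose maximal influence tends to zero. Then $\E_\pi F(P_N)-\E_\gamma F(P_N)\to0$ for every bounded continuous function $F$.
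\end{proposition}

We finish with a sufficient condition for the Gaussian formula in terms of the couplings.

\begin{proposition}\label{prop:meanfield}
Assume that $\|C_V\|$ is bounded and that $b^2:=\max_{i\in V}\sum_{j\neq i}c_{ij}^2\to0$. Then \eqref{eq:gauss} holds for every sequence of sets $S$. Both assumptions are satisfied if $\|J\|\leq\beta<1$ and $\max_i\sum_jJ_{ij}^2\to0$.
\end{proposition}

\begin{proof}
If $\rho\to0$, both distances in \eqref{eq:gauss} tend to zero. We may therefore assume that $|u|=\sqrt2\rho$ is bounded away from zero. We have
$$
\av{\sigma_xX}\leq b(1+|u|),\qquad\sum_{x\in V}\av{\sigma_xX}^2\leq\|C_V\|^2|u|^2,\qquad\av{X^2}\geq|u|^2.
$$
By \eqref{eq:kappaU} and the second upper bound in \eqref{eq:U},
$$
\kappa\leq\frac{2\sum_{x\in V}\av{\sigma_xX}^4}{\av{X^2}^2}\leq2\|C_V\|^2\,b^2\,(1+1/|u|)^2\longrightarrow0.
$$
So Theorem~\ref{thm:gauss} applies. For the last claim we use the entrywise random walk bound $C_V\leq(I-J)^{-1}=I+J(I-J)^{-1}$; see \cite{Fisher}. It gives $\|C_V\|\leq(1-\beta)^{-1}$ and $b^2\leq(1-\beta)^{-2}\max_i\sum_jJ_{ij}^2$.
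\end{proof}

\end{document}
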